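\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\pFq}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4}\bigg|\,{#5}\right)}
\newcommand{\e}{\epsilon}
\newcommand{\eb}{\overline{\epsilon}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title[A Fock-type integral and its divisor series]{Short proofs of a Fock-type integral evaluation and of the associated transformation of a divisor series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 11M06, 33C10; Secondary 42A38.\\
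\textit{Keywords and phrases.} Bessel functions, Koshliakov kernel, generalized sum-of-divisors function, Poisson summation formula}

\begin{abstract}
Dixit and Roy evaluated a Fock-type integral containing the Koshliakov kernel. By inserting it in the Vorono\"{\i} summation formula, they transformed a series of products $I_\la K_\la$ with coefficients $\sigma_s(n)$ into a series of hypergeometric functions. We give short and mutually independent proofs of both results, in their full ranges. The two sides of each identity are built from Fourier transforms of one function, taken with respect to $x$ and to $1/x$. The integral evaluation then follows from Fourier inversion, and the transformation from summing one positive double series by rows and by columns. Neither the Vorono\"{\i} formula nor any previously evaluated Hankel or Koshliakov transform is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

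A problem on the field of a grounded alternating current led Fock and Bursian \cite{fockbursian} to the formula
\begin{equation}\label{fock}
\int_{0}^{\infty}\left(\frac{\sqrt{t^2+z^2}-\sqrt{t^2+w^2}}{\sqrt{t^2+z^2}+\sqrt{t^2+w^2}}\right)^{\la}\frac{tJ_{0}(\rho t)\, dt}{\sqrt{t^2+z^2}\sqrt{t^2+w^2}}
=I_{\la}\left(\tfrac{\rho(z-w)}{2}\right)K_{\la}\left(\tfrac{\rho(z+w)}{2}\right),
\end{equation}
where $\rho>0$, $z>w>0$ and $\Re(\la)>-3/4$. Our notation for Bessel functions is that of Watson \cite{watson}. Koshliakov \cite{kosh34} extended \eqref{fock} from $J_0$ to $J_s$, at the cost of a hypergeometric factor in the integrand. Berndt, Dixit, Kim and Zaharescu \cite{bdkz} used his extension to transform a series of products $I_\la K_\la$ whose coefficients count representations by sums of squares.

For the function $\sigma_s(n)=\sum_{d\mid n}d^s$, the role of $J_s$ is played by the Koshliakov kernel
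\begin{equation}\label{kernel}
F_s(t):=\left(\frac{2}{\pi}K_s(t)-Y_s(t)\right)\cos\left(\frac{\pi s}{2}\right)-J_s(t)\sin\left(\frac{\pi s}{2}\right).
\end{equation}
Dixit and Roy \cite{dr} found both the integral evaluation and the series transformation that belong to this kernel. These are the two main theorems of their paper, restated below as Theorems \ref{integral} and \ref{series}.

Their proof of the first combines four integrals of Bessel functions with Pfaff's transformation and a quadratic transformation of ${}_2F_1$. One of the four is a Hankel transform of Sonine--Gegenbauer type, and another is its companion for the kernel $\frac2\pi K_s-Y_s$, due to Koshliakov \cite{kosh38}. They deduce the second theorem from the first by means of Guinand's form \cite{guinand} of the Vorono\"{\i} summation formula. This requires checking Guinand's $L^2$ hypotheses and evaluating four more integrals. We know of no other proof of either theorem. The later general identity of Berndt, Dixit, Gupta and Zaharescu \cite{bdgz} for series of products $I_\la K_\la$ concerns functional equations with a single gamma factor, and so does not contain them.

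Our purpose is to show that both theorems follow directly from the two simplest facts of Fourier analysis, namely the inversion formula and Poisson's formula, applied to
\begin{equation}\label{phi}
\phi(x):=e^{-\frac12(z^2+w^2)x}I_\la\left(\tfrac12(z^2-w^2)x\right).
\end{equation}
In particular, the series transformation expresses the equality of the two iterated sums of
\begin{equation}\label{double}
\sum_{k,d\geq1}\frac{k^s}{d}\,\phi\left(\frac{2\pi k}{d}\right).
\end{equation}
Guinand's formula is applied in \cite{dr} in the strip $|\Re(s)|<1/2$. We start instead from $s<-1$, where \eqref{double} is a convergent series of positive terms.

Several of the ingredients are known. The two transforms of $\phi$ in Lemma \ref{transforms} are classical. The first occurs as \cite[Equation (4.13)]{bdkz} and is used in \cite{dr} for the auxiliary integrals, and the second is a form of Macdonald's integral for a product of Bessel functions \cite[\S\S13.7--13.71]{watson}. We prove both from a single expansion. The link between $F_s$ and the cosine kernel goes back to an integral of Hardy \cite[p.~184]{watson}; see also Nasim \cite{nasim} and Dixit, Maji and Vatwani \cite{dmv}. Treating divisor sums by Poisson summation in two variables is also an old idea, for which see Hejhal \cite{hejhal}. In a similar spirit, Dixit and Kumar \cite{dk} use Lipschitz summation to transform Lambert series.

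\section{Main Results}\label{mr}

Put $\e=e^{i\pi/4}$ and $\eb=e^{-i\pi/4}$, and let $\D$ be the convex domain
\begin{equation*}
\D:=\left\{(z,w)\in\mathbb{C}^2:\ |\arg z|<\tfrac{\pi}{4},\ |\arg w|<\tfrac{\pi}{4},\ \Re(z)>\Re(w)\right\}.
\end{equation*}
For $(z,w)\in\D$ and real $t$, write $Z=\sqrt{z^2+it}$ and $W=\sqrt{w^2+it}$, and define
\begin{equation}\label{defA}
\A(t):=\frac{1}{ZW}\left(\frac1Z+\frac1W\right)^{2s}\left(\frac{Z-W}{Z+W}\right)^{\la}\pFq21{\la-s,\,-s}{\la+1}{\left(\frac{Z-W}{Z+W}\right)^2}.
\end{equation}
The branches are those reached by continuation from $z>w>0$, as in the proofs in \cite{dr}. Explicitly, the factor in front of ${}_2F_1$ is
\begin{equation}\label{branch}
(z^2-w^2)^{\la}(Z+W)^{2s-2\la}(ZW)^{-2s-1},
\end{equation}
with principal powers. For $|\arg r|\leq\pi/4$, define
\begin{equation*}
\B(r):=I_\la\left(\frac{r(z-w)}{2}\right)K_\la\left(\frac{r(z+w)}{2}\right).
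\end{equation*}
We also use the abbreviations
\begin{equation*}
q:=\frac{z-w}{z+w},\qquad C:=\frac{\G(s+\la+1)}{4^{s}\,\G(\la+1)}.
\end{equation*}

The first result is the Fock-type integral.

\begin{theorem}\label{integral}
Let $(z,w)\in\D$ and $\rho>0$. If $\Re(s)>-1$, $\Re(\la)>-1$ and $\Re(s+2\la)>-3/2$, then
\begin{equation}\label{integraleqn}
\int_0^\infty t^{s+1}F_s(\rho t)\left(\A(t^2)+\A(-t^2)\right)dt=\frac{\G(\la+1)}{\G(s+\la+1)}(2\rho)^s\left\{\B(\rho\e)+\B(\rho\eb)\right\}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.1]{dr} it is assumed that $\Re(s)>-1$, $\Re(\la)>-1/2$ and $\Re(s+\la)>-1$. Adding the last two inequalities shows that this range is contained in ours.
\end{remark}

The second result is \cite[Theorem 2.2]{dr}, in which the parameters $\alpha$ and $\beta$ are our $z^2$ and $w^2$.

\begin{theorem}\label{series}
Let $(z,w)\in\D$ and $\Re(\la)>0$. Suppose that either $\Re(s+\la)>0$ or $s=-\la$, and put $\delta=0$ in the first case and $\delta=1$ in the second. Then
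\begin{align}\label{serieseqn}
&\sum_{n=1}^\infty\sigma_s(n)\left\{\B(4\pi\e\sqrt n)+\B(4\pi\eb\sqrt n)\right\}
=-\delta\,\frac{\pi^\la(z^2-w^2)^\la\zeta(\la+1)}{2^{\la+2}\,\G(\la+1)}-\frac{\zeta(-s)}{2\la}q^\la\nonumber\\
&\qquad\qquad+\frac{C}{2(2\pi)^{s+1}}\bigg\{\zeta(-s)\A(0)+\sum_{n=1}^\infty\sigma_s(n)\left(\A(n)+\A(-n)\right)\bigg\}.
\end{align}
At $s=-1$, the sum of the two terms containing $\zeta(-s)$ is read as its limit.
\end{theorem}

Section \ref{prelim} lists the standard facts that we use and computes the two transforms of $\phi$. Theorem \ref{integral} is proved in Section \ref{proof1} and Theorem \ref{series} in Section \ref{proof2}. In Section \ref{ac} we continue \eqref{serieseqn} to a larger region, and Section \ref{cr} contains some closing comments.

\section{Preliminaries and two transforms of $\phi$}\label{prelim}

We quote three textbook identities. The first is
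\begin{equation}\label{kint}
\int_0^\infty x^{\nu-1}e^{-ax-b/x}\,dx=2\left(\frac ba\right)^{\nu/2}K_\nu\left(2\sqrt{ab}\right)\qquad(\Re(a)>0,\ \Re(b)>0),
\end{equation}
where $K_\nu=K_{-\nu}$ \cite[10.32.10]{dlmf}. If $\nu<0$, dominated convergence extends it to purely imaginary $a\neq0$. The second is Euler's transformation \cite[15.8.1]{dlmf},
\begin{equation}\label{euler}
\pFq21{a,\,b}{c}{\xi}=(1-\xi)^{c-a-b}\,\pFq21{c-a,\,c-b}{c}{\xi}\qquad(|\xi|<1).
\end{equation}
The third is $K_s(\mp it)=\pm\frac{\pi i}{2}e^{\pm i\pi s/2}\left(J_s(t)\pm iY_s(t)\right)$ for $t>0$ \cite[10.27.8]{dlmf}, which turns \eqref{kernel} into
\begin{equation}\label{fk}
\pi F_s(t)=K_s(it)+K_s(-it)+2\cos\left(\frac{\pi s}{2}\right)K_s(t).
\end{equation}

We also use the usual estimates \cite[\S\S10.7, 10.17, 10.30, 10.40]{dlmf}. If $\nu>0$, then $\xi^\nu K_\nu(\xi)\to2^{\nu-1}\G(\nu)$ as $\xi\to0$. Locally uniformly in the order,
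\begin{gather}
I_\nu(\xi)\ll e^{|\Re(\xi)|},\qquad K_\nu(\xi)\ll e^{-\Re(\xi)}\qquad\left(|\xi|\geq1,\ |\arg\xi|\leq\tfrac{3\pi}{4}\right),\label{ikbound}\\
F_s(t)=\begin{cases}
O\left(t^{-|\Re(s)|}\log(2/t)\right),&0<t\leq1,\\[1mm]
\sqrt{2/(\pi t)}\,\cos\left(t+\frac\pi4\right)+O\left(t^{-3/2}\right),&t\geq1.
\end{cases}\label{fbound}
\end{gather}

Since $|\arg Z|$ and $|\arg W|$ are less than $\pi/4$, we have $|Z-W|<|Z+W|$. Hence $\A(t)$ is holomorphic in $(s,\la,z,w)$ for $\Re(\la)>-1$ and $(z,w)\in\D$. By \eqref{branch},
\begin{equation*}
\A(t)=4^{s-\la}(z^2-w^2)^\la(it)^{-s-\la-1}\left(1+O(1/|t|)\right)\qquad(t\to\pm\infty).
\end{equation*}
Thus for $t\geq1$, locally uniformly in the four parameters,
\begin{equation}\label{abound}
\A(t)+\A(-t)=-\kappa\,t^{-s-\la-1}+O\left(t^{-\Re(s+\la)-2}\right),
\end{equation}
where
\begin{equation}\label{kappa}
\kappa:=2^{2s-2\la+1}(z^2-w^2)^\la\sin\left(\tfrac\pi2(s+\la)\right).
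\end{equation}

A function holomorphic on a domain in $\mathbb{C}^n$ is determined by its values on any nonempty open subset of $\mathbb{R}^n$ lying in that domain. We may therefore carry out all computations under the assumption
\begin{equation}\label{real}
s\in\mathbb{R},\qquad\la>0,\qquad0<w<z<2w.
\end{equation}
Then $0<q<1/3$, the function $\phi$ is positive on $(0,\infty)$, and $x^{-\la}\phi(x)$ is entire. Moreover, $\phi$ and $\phi'$ decay exponentially as $x\to\infty$, and $\B$ extends continuously to $r=0$ with $\B(0)=q^\la/(2\la)$.

\begin{lemma}\label{transforms}
Assume \eqref{real} and $s+\la>-1$. For real $t$, and for $|\arg r|\leq\pi/4$ or $r=0$,
\begin{align}
\int_0^\infty x^s\phi(x)e^{-itx}\,dx&=C\A(t),\label{ta}\\
\int_0^\infty\phi(x)e^{-r^2/(4x)}\,\frac{dx}{x}&=2\B(r).\label{tb}
\end{align}
\end{lemma}

\begin{proof}
In the variable $u=(z+w)^2x/4$ we have $\phi=e^{-u}e^{-q^2u}I_\la(2qu)$. Expand the last two factors, and collect the terms with $k+m=n$ by Leibniz's rule:
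\begin{align}\label{expansion}
\phi&=e^{-u}\sum_{k,m\geq0}\frac{(-q^2u)^k}{k!}\,\frac{(qu)^{2m+\la}}{m!\,\G(m+\la+1)}\nonumber\\
&=\sum_{n=0}^\infty\frac{q^{2n+\la}}{n!\,\G(n+\la+1)}(-u)^n\frac{d^n}{du^n}\left(u^{n+\la}e^{-u}\right).
\end{align}
(This is the classical Bessel generating function of the Laguerre polynomials, written with Rodrigues' formula.) The absolute values of the terms of the double series add up to $e^{-(1-q^2)u}I_\la(2qu)$, which is $O(u^\la e^{-2u/9})$ because $q<1/3$. So if $g(u)$ is $u^{s+1}$, or $e^{-c/u}$ with $c>0$, we may integrate termwise against $g(u)\,du/u$. Integrating the $n$th term by parts $n$ times, with vanishing boundary terms, we obtain
\begin{equation}\label{parts}
\int_0^\infty\phi\,g(u)\,\frac{du}{u}=\sum_{n=0}^\infty\frac{q^{2n+\la}}{n!\,\G(n+\la+1)}\int_0^\infty u^{n+\la}e^{-u}\frac{d^n}{du^n}\left(u^{n-1}g(u)\right)du.
\end{equation}

For $g(u)=u^{s+1}$, the $n$th derivative in \eqref{parts} is $(s+1)_nu^s$, and the sum equals
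\begin{equation*}
\frac{\G(s+\la+1)}{\G(\la+1)}\,q^\la\,\pFq21{s+1,\,s+\la+1}{\la+1}{q^2}.
\end{equation*}
By \eqref{euler} and $1-q^2=4zw/(z+w)^2$, this is \eqref{ta} for $t=0$. Adding a number $\xi>0$ to both $z^2$ and $w^2$ preserves \eqref{real} and multiplies $\phi(x)$ by $e^{-\xi x}$. Hence \eqref{ta} holds with $it$ replaced by $\xi$. Both sides are holomorphic for $\Re(\xi)>-w^2$, so we may put $\xi=it$.

For $g(u)=e^{-c/u}$, the $n$th derivative in \eqref{parts} is $c^nu^{-n-1}e^{-c/u}$, as one sees from the exponential series. By \eqref{kint}, the sum equals
\begin{equation*}
\sum_{n=0}^\infty\frac{q^{2n+\la}c^n}{n!\,\G(n+\la+1)}\cdot2c^{\la/2}K_\la\left(2\sqrt c\right)=2I_\la\left(2q\sqrt c\right)K_\la\left(2\sqrt c\right).
\end{equation*}
With $c=r^2(z+w)^2/16$, this is \eqref{tb} for $r>0$. Both sides of \eqref{tb} are holomorphic in $|\arg r|<\pi/4$ and continuous on the closed sector, so it holds there too.
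\end{proof}

\section{Proof of Theorem \ref{integral}}\label{proof1}

Assume \eqref{real} and $s>0$. By \eqref{ta}, the cosine transform of the continuous integrable function $x^s\phi(x)$ is $\frac12C(\A(t)+\A(-t))$, which is integrable by \eqref{abound}. Fourier's inversion formula, with $t$ replaced by $t^2$, gives
\begin{equation*}
x^s\phi(x)=\frac{2C}{\pi}\int_0^\infty t\left(\A(t^2)+\A(-t^2)\right)\cos(xt^2)\,dt.
\end{equation*}
Let $|r|=\rho$ and $|\arg r|<\pi/4$. Multiply by $x^{-s-1}e^{-r^2/(4x)}$ and integrate over $x>0$. This factor is integrable, so Fubini's theorem applies. Using \eqref{tb} on the left, and \eqref{kint} with $\nu=-s$, $a=\pm it^2$ and $b=r^2/4$ on the right, we find that
\begin{equation}\label{half}
\B(r)=\frac{2^sC}{\pi}\int_0^\infty t^{s+1}\left\{\left(\frac{\e}{r}\right)^sK_s(\e rt)+\left(\frac{\eb}{r}\right)^sK_s(\eb rt)\right\}\left(\A(t^2)+\A(-t^2)\right)dt.
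\end{equation}
Since $\xi^sK_s(\xi)\ll(1+|\xi|)^s$ for $\Re(\xi)\geq0$, the integrand is $O\left((1+t)^{-s-2\la-1}\right)$ uniformly in $\arg r$. By dominated convergence, \eqref{half} remains true for $r=\rho\e$ and $r=\rho\eb$. At these two points, the expression in braces equals
\begin{equation*}
\rho^{-s}\left\{K_s(\pm i\rho t)+e^{\mp i\pi s/2}K_s(\rho t)\right\}.
\end{equation*}
By \eqref{fk}, the two values add up to $\pi\rho^{-s}F_s(\rho t)$. Adding the two instances of \eqref{half} therefore gives \eqref{integraleqn}.

It remains to see that both sides of \eqref{integraleqn} are holomorphic in the convex region of $(s,\la,z,w)$ described in the theorem. For the right side this is clear. By \eqref{fbound} and \eqref{abound}, the integrand on the left is $O\left(t^{\min(1,\,2\Re(s)+1)}\log(2/t)\right)$ for $t\leq1$, and equals
\begin{equation*}
-\kappa\sqrt{\frac{2}{\pi\rho}}\;t^{-s-2\la-\frac32}\cos\left(\rho t+\frac\pi4\right)+O\left(t^{-\Re(s+2\la)-\frac52}\right)
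\end{equation*}
for $t\geq1$. One integration by parts in the leading term shows that the integral converges locally uniformly in the region. This proves the theorem.\qed

\section{Proof of Theorem \ref{series}}\label{proof2}

We use Poisson's formula in the following form \cite[\S2.8]{titch}. If $f$ is continuous, integrable and of bounded variation on $[0,\infty)$, then
\begin{equation}\label{poisson}
\frac12f(0)+\sum_{n=1}^\infty f(n)=\int_0^\infty f(x)\,dx+2\sum_{m=1}^\infty\int_0^\infty f(x)\cos(2\pi mx)\,dx.
\end{equation}
Assume \eqref{real} and $-\la\leq s<-1$, and put
\begin{equation*}
G(x,y):=\frac{x^s}{y}\,\phi\left(\frac{2\pi x}{y}\right).
\end{equation*}
Let $k$ and $d$ be positive integers. The function $G(x,d)$ is $x^{s+\la}$ times an entire function of $x$, and it decays exponentially together with its derivative. The function $G(k,y)$ is a constant multiple of $v\phi(v)$ with $v=2\pi k/y$, and is $O(y^{-\la-1})$ as $y\to\infty$. So \eqref{poisson} applies to both. Their values at the origin are
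\begin{equation}\label{boundary}
G(0,d)=\delta\,\frac{\pi^\la(z^2-w^2)^\la}{2^\la\,\G(\la+1)\,d^{\la+1}},\qquad G(k,0)=0.
\end{equation}
The substitutions $v=2\pi x/d$ and $v=2\pi k/y$ reduce their Fourier integrals to \eqref{ta} with $t=\pm dm$ and to \eqref{tb} with $r^2=\pm16\pi^2ikm$, respectively. Hence
\begin{align*}
\frac12G(0,d)+\sum_{k=1}^\infty G(k,d)&=\frac{C\,d^s}{(2\pi)^{s+1}}\bigg\{\A(0)+\sum_{m=1}^\infty\left(\A(dm)+\A(-dm)\right)\bigg\},\\
\sum_{d=1}^\infty G(k,d)&=2k^s\bigg\{\frac{q^\la}{2\la}+\sum_{m=1}^\infty\left(\B(4\pi\e\sqrt{km})+\B(4\pi\eb\sqrt{km})\right)\bigg\}.
\end{align*}

By \eqref{abound}, the sequence $\A(n)+\A(-n)$ is absolutely summable. This includes the case $s=-\la$, where $\kappa=0$. By \eqref{ikbound},
\begin{equation}\label{bbound}
\B(r)\ll e^{-\min\{\Re(rz),\,\Re(rw)\}}\qquad\left(r\to\infty,\ |\arg r|\leq\tfrac\pi4\right),
\end{equation}
so $\B(4\pi\e\sqrt n)$ and $\B(4\pi\eb\sqrt n)$ decay exponentially in $\sqrt n$. Since $s<-1$, we may sum the first formula over $d$ and the second over $k$, and collect the terms with $dm=n$ and $km=n$. As $G>0$, both iterated sums equal $S:=\sum_{k,d\geq1}G(k,d)$. Thus
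\begin{align*}
\frac12\sum_{d=1}^\infty G(0,d)+S&=\frac{C}{(2\pi)^{s+1}}\bigg\{\zeta(-s)\A(0)+\sum_{n=1}^\infty\sigma_s(n)\left(\A(n)+\A(-n)\right)\bigg\},\\
S&=\frac{\zeta(-s)}{\la}q^\la+2\sum_{n=1}^\infty\sigma_s(n)\left\{\B(4\pi\e\sqrt n)+\B(4\pi\eb\sqrt n)\right\}.
\end{align*}
Eliminating $S$ and using \eqref{boundary}, we obtain \eqref{serieseqn}.

Finally, we check that both sides of \eqref{serieseqn} are holomorphic in the stated convex regions. The variables are $(s,\la,z,w)$ when $\delta=0$, and $(\la,z,w)$ when $\delta=1$. The bound \eqref{bbound} is locally uniform in $\la$ and in $(z,w)\in\D$, which settles the left side. For the right side, note that
\begin{equation}\label{dirichlet}
\sum_{n=1}^\infty\frac{\sigma_s(n)}{n^{s+\la+j}}=\zeta(\la+j)\zeta(s+\la+j)\qquad\left(\Re(\la)>1-j,\ \Re(s+\la)>1-j\right),
\end{equation}
with absolute and locally uniform convergence. By \eqref{abound}, the series on the right of \eqref{serieseqn} converges locally uniformly, by comparison with \eqref{dirichlet} for $j=1+\delta$. The pole of $\zeta(-s)$ is harmless, since at $s=-1$ we have $C=4/\la$ and $\A(0)=q^\la/4$, so that the total coefficient of $\zeta(-s)$ vanishes. The theorem now follows by analytic continuation.\qed

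\section{Analytic continuation of Theorem \ref{series}}\label{ac}

Dixit and Roy extend \eqref{serieseqn} to $\Re(\la)>-1$ by subtracting the leading term of \eqref{abound} from the summand \cite[Theorem 7.1]{dr}. They keep the hypothesis that $\Re(s+\la)>0$ or $s=-\la$. For completeness we record that their device covers both cases at once.

\begin{theorem}\label{continued}
Let $(z,w)\in\D$, $\Re(\la)>-1$ and $\Re(s+\la)>-1$, and let $\kappa$ be as in \eqref{kappa}. Then
\begin{align}\label{continuedeqn}
&\sum_{n=1}^\infty\sigma_s(n)\left\{\B(4\pi\e\sqrt n)+\B(4\pi\eb\sqrt n)\right\}\nonumber\\
&=\frac{\pi^\la(z^2-w^2)^\la\zeta(\la+1)\zeta(-s-\la)}{2^{\la+1}\,\G(\la+1)}-\frac{\zeta(-s)}{2\la}q^\la\nonumber\\
&\quad+\frac{C}{2(2\pi)^{s+1}}\bigg\{\zeta(-s)\A(0)+\sum_{n=1}^\infty\sigma_s(n)\left(\A(n)+\A(-n)+\frac{\kappa}{n^{s+\la+1}}\right)\bigg\},
\end{align}
where the singularities of the right side at $\la=0$ and at $s=-1$ are removable.
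\end{theorem}

\begin{proof}
Put $\mu=s+\la$. For $\Re(\la)>0$ and $\Re(\mu)>0$, the identity follows from \eqref{serieseqn}, from \eqref{dirichlet} with $j=1$, and from the functional equation
\begin{equation*}
\zeta(-\mu)=-2^{-\mu}\pi^{-\mu-1}\G(\mu+1)\zeta(\mu+1)\sin\left(\frac{\pi\mu}{2}\right).
\end{equation*}
Both series in \eqref{continuedeqn} are holomorphic in the larger region, by \eqref{bbound}, \eqref{abound}, and \eqref{dirichlet} with $j=2$. The other terms become holomorphic there on multiplication by $\la(s+1)$. Hence \eqref{continuedeqn} holds wherever $\la(s+1)\neq0$. Since its left side is holomorphic throughout, the singularities are removable.
\end{proof}

\section{Concluding Remarks}\label{cr}

The proof in Section \ref{proof2} accounts for each term of \eqref{serieseqn} without a separate computation. The two terms containing $\zeta(-s)$ are the zero frequencies in the two applications of \eqref{poisson}. The term which is present only when $s=-\la$ is the endpoint contribution $\frac12f(0)$, for $x^s\phi(x)$ has a finite nonzero limit at the origin exactly in that case.

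Formula \eqref{half} shows why conjugate terms occur in pairs in Theorem \ref{integral}. Each of $\B(\rho\e)$ and $\B(\rho\eb)$ has an integral representation of its own, and the two kernels add up to the Koshliakov kernel.

\begin{thebibliography}{99}

\bibitem{bdgz}
B.~C.~Berndt, A.~Dixit, R.~Gupta and A.~Zaharescu, \emph{Two general series identities involving modified Bessel functions and a class of arithmetical functions}, arXiv:2204.09887.

\bibitem{bdkz}
B.~C.~Berndt, A.~Dixit, S.~Kim and A.~Zaharescu, \emph{Sums of squares and products of Bessel functions}, Adv. Math. \textbf{338} (2018), 305--338.

\bibitem{dk}
A.~Dixit and R.~Kumar, \emph{Applications of Lipschitz summation formula and a generalization of Raabe's cosine transform}, arXiv:2209.12658.

\bibitem{dmv}
A.~Dixit, B.~Maji and A.~Vatwani, \emph{Vorono\"{\i} summation formula for the generalized divisor function $\sigma_z^{(k)}(n)$}, arXiv:2303.09937.

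\bibitem{dr}
A.~Dixit and A.~Roy, \emph{Analogue of a Fock-type integral arising from electromagnetism and its applications in number theory}, arXiv:1907.03650.

\bibitem{fockbursian}
V.~A.~Fock and V.~Bursian, \emph{Electromagnetic field of alternating current in a circuit with two groundings} (Russian), J. Russian Phys.-Chem. Soc. \textbf{58} (1926), 355--363.

\bibitem{guinand}
A.~P.~Guinand, \emph{Summation formulae and self-reciprocal functions (II)}, Quart. J. Math. \textbf{10} (1939), 104--118.

\bibitem{hejhal}
D.~A.~Hejhal, \emph{A note on the Vorono\"{\i} summation formula}, Monatsh. Math. \textbf{87} (1979), 1--14.

\bibitem{kosh34}
N.~S.~Koshliakov, \emph{On a certain definite integral connected with the cylindric function $J_\mu(x)$}, C. R. Acad. Sci. URSS \textbf{2} (1934), 145--147.

\bibitem{kosh38}
N.~S.~Koshliakov, \emph{Note on certain integrals involving Bessel functions}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{2} (1938), no.~4, 417--425.

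\bibitem{nasim}
C.~Nasim, \emph{On the summation formula of Voronoi}, Trans. Amer. Math. Soc. \textbf{163} (1972), 35--45.

\bibitem{dlmf}
F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark, eds., \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, Cambridge, 2010.

\bibitem{titch}
E.~C.~Titchmarsh, \emph{Introduction to the Theory of Fourier Integrals}, 2nd ed., Clarendon Press, Oxford, 1948.

\bibitem{watson}
G.~N.~Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
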